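\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\title{Horocycle Orbits at Prime Times on Surfaces of Infinite Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study horocycle orbits at prime times on $\Gamma\backslash PSL_2(\R)$ for finitely generated Fuchsian groups $\Gamma$ that are not lattices. Up to time $T$, an orbit may then spend only time $T^\delta$ in a compact set, where $\delta>0$ can be arbitrarily small. We prove three results. First, the prime points of every non-periodic orbit are dominated by the Burger--Roblin measure, which extends the theorems of Sarnak--Ubis and Streck to these groups. Second, for convex cocompact $\Gamma$, almost every orbit satisfies a prime number theorem. Third, the analogue of Margulis' conjecture fails for every such $\Gamma$: on a residual set of equidistributed forward orbits, the ratio averages along the primes accumulate at every Dirac mass.
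\end{abstract}
\maketitle

\section{Introduction}
\subsubsection*{General Introduction}
Let $\Gamma$ be a discrete subgroup of $G=PSL_2(\R)$. The horocycle flow and the geodesic flow act on $X=\Gamma\backslash G$ through right multiplication by
\[
h(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]
For a lattice $\Gamma$, every non-periodic horocycle orbit equidistributes \cite{DS}. Margulis \cite{Mar} conjectured that this survives the restriction to prime times, and Shah \cite{Sh} raised the same question for polynomial times. Sarnak and Ubis \cite{SU} proved for $PSL_2(\mathbb Z)$, and Streck \cite{St} for all lattices, that every limit measure along the primes is bounded by a multiple of the Haar measure.

The equidistribution theory of horocycles extends to all finitely generated groups, and this paper examines what happens to the primes there. Throughout, $\Gamma$ is finitely generated, torsion free, non-elementary and of infinite covolume. Its limit set $\Lambda\subset\partial\mathbb H$ is a Cantor set of dimension $\delta\in(0,1)$, whose complementary arcs we call \emph{gaps}. The group is \emph{convex cocompact} if there are no cusps. Orbits outside
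\[
\E=\{\Gamma g: g.\infty\in\Lambda\}
\]
leave every compact set, and every non-periodic orbit in $\E$ is dense in $\E$ \cite{Da}. The role of the Haar measure is taken by the Burger--Roblin measure $m$, an infinite Radon measure with support $\E$ \cite{Bu,Ro}. For non-periodic $\xi\in\E$ and $f\in C_c(X)$, Schapira \cite{Sc1} showed that
\[
\frac1{\tau(T)}\int_{-T}^Tf(\xi h(t))\,dt\to m(f),
\]
where $\tau(T)=\tau_\xi(T)$ is the Patterson--Sullivan mass of the orbit segment. Without cusps, $\tau(T)\asymp T^\delta$. So the question is now about primes in a fractal set of return times, which can be as thin as any power of $T$.

Our first result holds for every non-periodic orbit.

\begin{theorem}\label{thmA}
There is a constant $C=C(\Gamma)$ such that for every non-periodic $\xi\in\E$ and every non-negative $f\in C_c(X)$,
\[
\limsup_{T\to\infty}\frac{\log T}{\tau(T)}\sum_{p\le T}\big(f(\xi h(p))+f(\xi h(-p))\big)\le C\,m(f).
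\]
\end{theorem}

Say that $\xi$ \emph{equidistributes along the primes} if
\[
\frac{\sum_{p\le T}f_1(\xi h(p))}{\sum_{p\le T}f_2(\xi h(p))}\to\frac{m(f_1)}{m(f_2)}
\]
for all $f_1,f_2\in C_c(X)$ with $m(f_2)\neq0$. Say that $\xi$ \emph{equidistributes forwards} if the same holds with $\int_0^T dt$ in place of the sums. By another theorem of Schapira \cite{Sc2},
\begin{equation}\label{forward}
\begin{gathered}
\text{a non-periodic $\Gamma g\in\E$ equidistributes forwards}\\
\text{whenever $g.\infty$ is not an endpoint of a gap.}
\end{gathered}
\end{equation}
The analogue of Margulis' conjecture would be that these points equidistribute along the primes. Without cusps we prove this for almost all of them, however small $\delta$ is.

\begin{theorem}\label{thmB}
Let $\Gamma$ be convex cocompact, $\xi\in\E$ and $f\in C_c^\infty(X)$. For all $\lambda>0$ outside a set of Hausdorff dimension less than $1$, and for all $A>0$,
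\[
\sum_{p\le T}f(\xi h(\lambda p))\log p=\int_0^Tf(\xi h(\lambda t))\,dt+O\left(\frac{T^\delta}{(\log T)^A}\right).
\]
Moreover, $m$-almost every point equidistributes along the primes.
\end{theorem}

The exceptional set cannot be removed. In the sense of category, the conjecture fails as badly as it can.

\begin{theorem}\label{thmC}
For every $\Gamma$, with or without cusps, there is a residual set of points $\xi\in\E$ that equidistribute forwards and have the following property. For every $z\in\E$ there are times $T_i\to\infty$ such that
\[
\frac{\sum_{p\le T_i}f_1(\xi h(p))}{\sum_{p\le T_i}f_2(\xi h(p))}\to\frac{f_1(z)}{f_2(z)}
\]
for all $f_1,f_2\in C_c(X)$ with $f_2(z)\ne0$.
\end{theorem}

This is consistent with Theorem \ref{thmA}, because the segment $[0,T]$ can carry a negligible part of the two-sided mass $\tau(T)$. Together with \cite{St}, it shows that non-concentration of the forward ratio averages characterizes lattices among the non-elementary, torsion free, finitely generated Fuchsian groups.

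These results do not settle Margulis' conjecture for lattices, since the proof of Theorem \ref{thmC} needs a gap. We also obtain no lower bound in Theorem \ref{thmA} for an individual orbit.

The positive results rest on a power saving for oscillatory integrals along horocycles. Let $r=T/Y(\xi a(T))$, where $Y\ge1$ is the height in the cusps, defined in Section 3. Then $r\to\infty$ for non-periodic $\xi$, and $r=T$ if there are no cusps.

\begin{prop}\label{twist}
There are $0<\eta\le\delta/96$ and $\ell\in\mathbb N$, depending only on $\Gamma$, with the following property. Let $\xi\in\E$ be non-periodic, let $f$ be smooth with support in a compact set $K$, and let $T\ge T_0(\xi)$. If $\varphi$ is a real $C^2$ function on an interval $I\subset[-T,T]$ with $|\varphi'|\ge r^{-\eta}$ and $|\varphi''|\le r^\eta/T$, then
\[
\int_If(\xi h(t))\,e(\varphi(t))\,dt\ll_{\xi,K}\|f\|_{C^\ell}\,\tau(T)\,r^{-10\eta}.
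\]
For convex cocompact $\Gamma$, this is uniform for $\xi$ in compact subsets of $\E$.
\end{prop}

\begin{corollary}\label{sparse}
There is an $L=L(\Gamma)$ such that every non-periodic orbit in $\E$ is dense in $\E$ along the integers with at most $L$ prime factors. If $\Gamma$ is convex cocompact and $1<\alpha<1+\eta/4$, then every orbit in $\E$ equidistributes in the ratio sense along the times $\pm n^\alpha$.
\end{corollary}

\subsubsection*{Relation to Previous Papers}
For lattices, Venkatesh \cite{Ve} bounded twisted horocycle integrals by combining effective equidistribution with mixing, and he deduced equidistribution along $n^\alpha$ on compact quotients for $\alpha$ close to $1$. Sarnak and Ubis \cite{SU} and Streck \cite{St} combined such bounds with a sieve. They approximated the orbit by closed horocycles when $r$ is small, and the proof of Theorem \ref{thmA} follows this division into cases. More recently, Forni, Kanigowski and Radziwi\l\l\ \cite{FKR} proved equidistribution along products of two primes for $PSL_2(\mathbb Z)$ and for cocompact arithmetic lattices.

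In infinite area, effective equidistribution in continuous time is due to Edwards \cite{Ed} and to Tamam and Warren \cite{TW}. Their theorems are our dynamical input. I know of no earlier result on prime times in this setting. The pointwise ergodic theorem along the primes \cite{Wi} normalizes by $\pi(T)$ and gives no information on ratios.

Proposition \ref{twist} is related to the Fourier decay of Patterson--Sullivan measures, proved for convex cocompact groups by Bourgain and Dyatlov \cite{BD}. Here the weight varies at the same scale as the phase, and cusps are allowed. The idea of drawing such decay from smoothness in the dilation variable appears in the work of Li \cite{Li}. Theorem \ref{thmB} is in the spirit of Harman's metric results on primes in dilated sequences \cite{Ha}. Theorem \ref{thmC} uses the Maynard--Tao theorem \cite{May} together with a congruence device of Banks, Freiberg and Turnage-Butterbaugh \cite{BFT}. Counterexamples to dynamical prime number theorems of a different kind were given in \cite{KLR}.

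\subsubsection*{Strategy}
As in Venkatesh's method, we replace $f$ by a twisted average over a horocycle piece of length $W$. In infinite measure the support of this average has mass about $W^{1-\delta}$, so for small $\delta$ we need essentially full square root cancellation in $L^2(m)$. We obtain it from the smoothness of the correlation function of $f$, which is forced by the scaling of $m$ under the geodesic flow.

Linear phases then give the distribution in progressions needed for Theorem \ref{thmA}. Logarithmic phases give decay of the Mellin transform of the return set, and Plancherel's theorem turns this into Theorem \ref{thmB}. For Theorem \ref{thmC} we construct orbits that make one very long excursion into a funnel. Its length is tuned so that the orbit comes back just as a prescribed cluster of primes begins.

\subsubsection*{Structure of this paper}
Section 2 collects what we need about the primes, and Section 3 what we need about the dynamics. Section 4 proves Proposition \ref{twist} and its direct consequences. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections 5, 6 and 7.

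\subsubsection*{Notation}
We write $e(t)=\exp(2\pi it)$ and $h^-(t)$ for the transpose of $h(t)$. The M\"obius action is $g.z$, and the base point of $\Gamma g$ is $\Gamma g.i$. The norms $\|\cdot\|_{C^\ell}$ are taken with left-invariant derivatives. Once $\xi$ and $f$ are fixed, we put
\[
F(t)=f(\xi h(t)).
\]
Implied constants may depend on $\Gamma$, $\xi$ and $f$ unless we say otherwise, and $A\asymp B$ means $A\ll B\ll A$. The letter $p$ denotes a prime and $\phi$ is Euler's function. We fix an even smooth $\psi\ge0$ with support in $[-1,1]$ and integral $1$.

\section{Properties of the Primes}

The classical results quoted in this section can be found in \cite{IK}. The first lemma will be applied on closed horocycles. Its point is that the right-hand side does not involve the period $q$.

\begin{lemma}\label{periodic}
Fix $0<\eta\le1$, let $r$ be large, and let $Q\le r^\eta$ be the product of the primes up to $\frac\eta2\log r$. Let $\Theta\ge0$ be a $1$-periodic function with Lipschitz constant at most $Br$. Let $(l,q)=1$ and put $F_0(n)=\Theta(ln/q)$. If $J$ consists of $qQN$ consecutive integers, where $N\ge2$ is an integer, then
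\[
\sum_{\substack{n\in J,\ (n,qQ)=1\\ |n|\text{ prime}}}F_0(n)\ll\frac1{\log N}\Bigg(\frac Q{\phi(Q)}\sum_{\substack{n\in J\\(n,Q)=1}}F_0(n)+\frac{B|J|}r\Bigg)
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
For $M\in\{Q,qQ\}$ let $A_M$ be the mean of $F_0$ over the integers of $J$ coprime to $M$. By the Brun--Titchmarsh inequality modulo $qQ$, the left-hand side is $\ll|J|A_{qQ}/\log N$. So it suffices to show $A_{qQ}\ll A_Q+B/r$.

Suppose that $q\le r^6$. Then $q$ has $o(\log r)$ prime factors above $\frac\eta2\log r$, and positivity gives
\[
A_{qQ}\le A_Q\prod_{p|q,\ p\nmid Q}(1-1/p)^{-1}\ll A_Q.
\]

Suppose that $q>r^6$. For $d|M$, the mean of $F_0$ over the multiples of $d$ is a Riemann sum with $q/(q,d)$ points, so it equals $\int_0^1\Theta+O(Brd/q)$. M\"obius inversion and the divisor bound give
\[
A_M=\int_0^1\Theta+O(M^{1/4}Br/q)=\int_0^1\Theta+O(B/r)
\]
for both values of $M$, because $M\le q^2$.
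\end{proof}

\begin{lemma}\label{dirichlet}
For an interval $I\subset(T,2T]$ let $\sigma_I=\sum_{p\in I}(\log p)\delta_p-1_I\,dt$ and $\hat\sigma_I(u)=\int t^{-iu}d\sigma_I(t)$. Then $\sigma_I(J)\ll_AT^{9/10}(\log T)^{-A}$ for every interval $J$ of length $O(T^{9/10})$, and
\[
\int_\R|\hat\sigma_I(u)|^2\min(1,T^2/u^2)\,du\ll T^2\log T.
\]
\end{lemma}

\begin{proof}
The first claim is trivial if $|I\cap J|\le T^{4/5}$, and otherwise it is the prime number theorem in short intervals. The mean value theorem for Dirichlet polynomials gives $\int_{-U}^U|\hat\sigma_I|^2\ll(U+T)T\log T$. Summing over dyadic $U\ge T$ gives the second claim.
\end{proof}

\begin{lemma}\label{cluster}
Let $\mathcal S$ be an infinite set of positive integers and let $B,M\in\mathbb N$. There is an $H$ such that for every $\eps>0$ and all large $N$ there is an integer $n\in[N,(1+\eps)N]$ with the following property: the interval $[n-B,n+H]$ contains at least $M$ primes, and all its primes lie in $n+\mathcal S$.
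\end{lemma}

\begin{proof}
We use the Maynard--Tao theorem in this form. There is a $k=k(M)$ such that, for any $k$ distinct admissible linear forms, any $\eps>0$ and all large $x$, at least $M$ of the forms are prime at some integer of $[x,(1+\eps)x]$. This is \cite[Theorem 3.1]{May} applied to the integers of that interval, where the hypothesis is supplied by the Bombieri--Vinogradov theorem.

Choose a set $\mathcal H$ of $k$ elements of $\mathcal S$ that are congruent modulo $k!$. It is admissible. Put $H=\max\mathcal H$. For the integers $s\in[-B,H]\setminus\mathcal H$ choose distinct primes $q_s>B+H$. Let $q$ be their product, and take $b>0$ with $b\equiv-s\pmod{q_s}$ for all these $s$. No $q_s$ divides $b+s'$ for $s'\in\mathcal H$, so the forms $qx+b+s'$ with $s'\in\mathcal H$ are admissible. The theorem provides an $n\equiv b\pmod q$ in the required range with at least $M$ primes in $n+\mathcal H$. Every other $n+s$ is a proper multiple of $q_s$.
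\end{proof}

\section{Basics of the Dynamics on Surfaces of Infinite Area}

We refer to \cite{Su,Ro,TW} for the standard facts recalled here. Let $d_C(x)$ be the distance from the base point of $x$ to the convex core, and let $\operatorname{dist}(x)\ge d_C(x)$ be its distance to a fixed point of the core. Since hyperbolic triangles are thin,
\begin{equation}\label{core}
d_C(xa(y))\le\max(0,d_C(x)-\log y)+O(1)\qquad(x\in\E,\ y\ge1).
\end{equation}

For each cusp choose $\sigma\in G$ that conjugates its stabilizer to $\langle h(1)\rangle$. Let $Y(\Gamma g)$ be the maximum of $1$ and all $\operatorname{Im}(\sigma\gamma g.i)$, $\gamma\in\Gamma$. For $\xi=\Gamma g$ this gives
\begin{equation}\label{rdef}
r=r(T)=\min\Big(T,\ \min_{(c,d)}(c^2T^2+d^2)\Big),
\end{equation}
where $(c,d)$ runs over the bottom rows of the matrices $\sigma\gamma g$. These rows form a discrete set, and $c\neq0$ if $\xi$ is non-periodic. In that case $r\to\infty$. If there is a cusp, then $\delta>\frac12$.

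Let $(\nu_z)_{z\in\mathbb H}$ be the Patterson--Sullivan density. It has support $\Lambda$ and no atoms. For $x=\Gamma g$ define a measure on $\R$ by $d\mu_x(t)=(1+t^2)^\delta d\nu_{g.i}(g.t)$. Then
\[
\mu_{xh(s)}(E)=\mu_x(E+s),\qquad\mu_{xa(y)}(E)=y^{-\delta}\mu_x(yE),
\]
and $\tau_\xi(T)=\mu_\xi([-T,T])$ by definition. The shadow lemma \cite[Proposition 5.1]{MS} gives
\begin{equation}\label{shadow}
\tau_\xi(T)\asymp Tr^{\delta-1}\ge r^\delta
\end{equation}
for large $T$, uniformly for $\xi$ in compact subsets of $\E$. If $\Gamma$ is convex cocompact, an arc of length $\eps\le1$ centered on $\Lambda$ has $\nu_i$-measure $\asymp\eps^\delta$.

The measure $m$ is invariant under $h(t)$ and satisfies
\begin{equation}\label{scaling}
m\big(f(\cdot\,a(y))\big)=y^{1-\delta}m(f).
\end{equation}
Its lift to $G$ disintegrates under $g\mapsto g.\infty$ into $\nu_i$ on the base and smooth measures on the fibers. Each set $\{d_C\le D\}$ has finite measure, because in a cusp $m$ projects to a density $\asymp Y^{1-\delta}$ with respect to area.

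For $\Psi\in C_c^\infty(X)$ put
\[
\rho(\Psi)=\max_{x\in\operatorname{supp}\Psi}e^{\operatorname{dist}(x)},\qquad S_\ell(\Psi)=\rho(\Psi)^\ell\|\Psi\|_{C^\ell}.
\]
By \eqref{core} and \eqref{scaling}, $m(\operatorname{supp}\Psi)\ll\rho(\Psi)$.

\begin{theorem}[Edwards, Tamam--Warren]\label{EE}
There are $\kappa>0$ and $\ell\ge2$, depending only on $\Gamma$, such that for non-periodic $\xi\in\E$, $T\ge T_0(\xi)$, $0\le U\le T$ and $\Psi\in C_c^\infty(X)$,
\[
\int_{-U}^U\Psi(\xi h(t))\,dt=\tau(U)\,m(\Psi)+O_\xi\big(S_\ell(\Psi)\,\tau(T)\,r(T)^{-\kappa}\big).
\]
For convex cocompact $\Gamma$, this is uniform for $\xi$ in compact subsets of $\E$.
\end{theorem}

\begin{proof}
We deduce this form from the published ones, starting with $U=T$.

Suppose there are cusps, so that $\delta>\frac12$. The main theorem of \cite{Ed} gives the formula with error $O_\xi\big((\|\Psi\|_{W^4}+\|\Psi\|_\infty)Tr^{\delta-1-\kappa}\big)$. Here $W^4$ is the $L^2$-Sobolev space for the Haar measure, and $\kappa>0$ comes from the spectral gap. The support of $\Psi$ has Haar measure $O(\rho(\Psi))$, so the claim follows from \eqref{shadow}.

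Suppose there are no cusps. By \eqref{core}, the forward geodesics from a compact subset of $\E$ stay in a compact set. For such $\xi$, and for $\Psi$ supported in a fixed compact set, \cite[Theorem 1.4]{TW} gives the formula with error $O(\|\Psi\|_{C^\ell}\tau(T)T^{-\kappa})$. Now let $\Psi$ be general and $\rho=\rho(\Psi)$. If $\rho>\sqrt T$, the claim is trivial for large $\ell$. Otherwise, \eqref{core} provides a fixed cutoff $\chi\in C_c^\infty(X)$ such that $\Psi'=\chi\cdot\Psi(\cdot\,a(1/\rho))$ satisfies $\Psi=\Psi'(\cdot\,a(\rho))$ on $\E$. Thus
\[
\int_{-T}^T\Psi(\xi h(t))\,dt=\rho\int_{-T/\rho}^{T/\rho}\Psi'(\xi a(\rho)h(t))\,dt.
\]
Apply the quoted theorem on the right. The main term is $\rho^{1-\delta}\tau_\xi(T)m(\Psi')=\tau_\xi(T)m(\Psi)$. The error grows by a power of $\rho$, which we absorb by increasing $\ell$.

To pass to $U<T$, we check that $\tau(U)r(U)^{-\kappa}\ll\tau(T)r(T)^{-\kappa}$ for $T_0\le U\le T$. Without cusps this holds if $\kappa<\delta$. With cusps it holds if $\kappa<\delta-\frac12$, by \eqref{shadow} and the bound $r(U)\ge(U/T)^2r(T)$ from \eqref{rdef}. For $U\le T_0$, both the integral and the main term are $O(S_\ell(\Psi))$.
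\end{proof}

\begin{lemma}\label{returns}
Let $\Gamma$ be convex cocompact and $K\subset X$ compact. For all $x\in X$ and $V\ge1$, the set $\{|t|\le V:xh(t)\in K\}$ has measure $O_K(V^\delta)$.
\end{lemma}

\begin{proof}
The total mass of $\nu_z$ is bounded, since it does not decrease when $z$ is projected to the convex hull of $\Lambda$. Hence $\mu_x([-V,V])=V^\delta\mu_{xa(V)}([-1,1])\ll V^\delta$. As $\nu_z$ has no atoms, there is a $D$ with $\mu_y([-D,D])\gg1$ for all $y\in K$. The measure in question is therefore
\[
\ll\int_{-V}^V\mu_x([t-D,t+D])\,dt\ll\mu_x([-V-D,V+D])\ll V^\delta.\qedhere
\]
\end{proof}

Applied to $Kh([-1,1])$, the lemma also bounds the number of returns to $K$ along any progression of step $\asymp1$.

\section{Twisted Horocycle Integrals}

For real $f\in C_c^\infty(X)$, $\omega\ne0$ and $W\ge1$, define
\[
\Phi_\omega(x)=\frac1W\int f(xh(s))\,e(\omega s)\,\psi(s/W)\,ds.
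\]

\begin{lemma}\label{L1}
If $f$ is supported in $K$, then $m(|\Phi_\omega|)\ll_K\|f\|_{C^2}|\omega|^{-1}W^{-\delta/2}$.
\end{lemma}

\begin{proof}
Assume $\|f\|_{C^2}=1$ and let $c(t)=\int f(xh(t))f(x)\,dm(x)$. Clearly $c$, $c'$ and $c''$ are bounded. From $h(ty)=a(y)h(t)a(1/y)$ and \eqref{scaling} we get
\[
c(ty)=y^{1-\delta}\int f\big(xh(t)a(1/y)\big)f\big(xa(1/y)\big)\,dm(x).
\]
The first two $y$-derivatives of the right-hand side at $y=1$ are bounded uniformly in $t$. Hence $c^{(j)}(t)\ll(1+|t|)^{-j}$ for $j\le2$. The second derivative of $c(t)(\psi*\psi)(t/W)$ thus has bounded $L^1$-norm, and two integrations by parts give
\[
m(|\Phi_\omega|^2)=\frac1W\int c(t)\,(\psi*\psi)(t/W)\,e(\omega t)\,dt\ll\frac1{\omega^2W}.
\]
If $x\in\E$ and $\Phi_\omega(x)\ne0$, then $xa(W)\in(K\cap\E)a(W)h([-1,1])$. By \eqref{core}, this lies in a set $\{d_C\le D\}$ with $D=D(K)$. So \eqref{scaling} gives $m(\{\Phi_\omega\ne0\})\ll W^{1-\delta}$, and the Cauchy--Schwarz inequality finishes the proof.
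\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
Take $\kappa$ and $\ell$ from Theorem \ref{EE} and write $\tau=\tau(T)$. We may assume that $f$ is real, that $\|f\|_{C^\ell}=1$, and that $I$ lies on one side of $0$. Extend $\varphi$ to $\R$, keeping the bound on $\varphi''$. Let $W=r^\beta$, where $0<\beta\le\delta/4$ will be chosen below. Then $W^3\le T$ and $W\ll\tau r^{-3\delta/4}$. Theorem \ref{EE}, applied to a fixed smooth majorant, shows that the orbit spends time $O(\tau)$ in $Kh([-1,1])$ during $[-T-2W,T+2W]$.

Cut $I$ into $O(W^2)$ intervals $I_j$ of length at most $T/W^2$, and let $\omega_j$ be a value of $\varphi'$ on $I_j$. For $t\in I_j$ and $|s|\le W$,
\[
\varphi(t+s)=\varphi(t)+\omega_js+O(r^\eta/W).
\]
Shift the variable of integration by $s$ and average against $\psi(s/W)/W$. This gives
\[
\Big|\int_IF(t)e(\varphi(t))\,dt\Big|\le\sum_j\int_{I_j}|\Phi_{\omega_j}(\xi h(t))|\,dt+O\Big(W+\frac{\tau r^\eta}W\Big).
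\]

We replace $|\Phi_{\omega_j}|$ by the smooth function
\[
\Psi_j=|\Phi_{\omega_j}|^2\big(W^{-4}+|\Phi_{\omega_j}|^2\big)^{-1/2}.
\]
The difference $|\Phi_{\omega_j}|-\Psi_j$ lies in $[0,W^{-2}]$. Along the orbit it vanishes unless $t$ is within $W$ of a return to $K$, and such $t\in I$ form a set of measure $O(W\tau)$. So the replacement costs $O(\tau/W)$ in total.

The derivatives of $\Phi_{\omega_j}$ of order at most $\ell$ are $O(W^{2\ell})$, and $\rho(\Psi_j)\ll W^2$. Hence $S_\ell(\Psi_j)\ll W^{C_0}$ for some $C_0=C_0(\ell)$. Suppose that $|t|$ ranges over $[U_j,U_j']$ on $I_j$. As $\Psi_j\ge0$, we may enlarge $I_j$ to $I_j\cup-I_j$. Theorem \ref{EE} and Lemma \ref{L1} then give
\[
\int_{I_j}\Psi_j(\xi h(t))\,dt\ll\big(\tau(U_j')-\tau(U_j)\big)r^\eta W^{-\delta/2}+W^{C_0}\tau r^{-\kappa}.
\]
The first term telescopes over $j$, so
\[
\int_IF(t)e(\varphi(t))\,dt\ll\tau\big(r^\eta W^{-\delta/2}+W^{C_0+2}r^{-\kappa}+r^{-3\delta/4}\big).
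\]
Take $\beta=\min\big(\frac\delta4,\frac\kappa{2C_0+4}\big)$ and $\eta=\beta\delta/24$.
\end{proof}

We first apply the proposition with linear phases.

\begin{corollary}\label{AP}
For non-periodic $\xi\in\E$, $f\in C_c^\infty(X)$, large $T$ and integers $1\le d\le r^\eta$,
\[
\sum_{|n|\le T,\ d|n}f(\xi h(n))=\frac{\tau(T)}d\,m(f)+O\big(\tau(T)r^{-9\eta}\big).
\]
\end{corollary}

\begin{proof}
By the Euler--Maclaurin formula, the sum equals
\[
\frac1d\int_{-T}^TF(t)\,dt-\sum_{k\ne0}\frac d{4\pi^2k^2}\int_{-T}^TF''(t)\,e(kt/d)\,dt+O(d).
\]
Apply Theorem \ref{EE} to the first integral. Apply Proposition \ref{twist} to the others, with $f$ replaced by its second derivative along the flow.
\end{proof}

For Theorem \ref{thmB} we need logarithmic phases, including those that oscillate too slowly for Proposition \ref{twist}. We reach these by renormalizing with the geodesic flow.

\begin{lemma}\label{mellin}
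Let $\Gamma$ be convex cocompact. Fix $\xi\in\E$, $f\in C_c^\infty(X)$ and $w\in C_c^\infty(0,\infty)$. For large $T$ and all real $u$,
\[
D(u):=\int F(t)\,w(t/T)\,t^{iu}\,\frac{dt}t\ll T^{\delta-1}(1+|u|)^{-\eta/2}\min(1,T/|u|).
\]
\end{lemma}

\begin{proof}
For bounded $u$, use Lemma \ref{returns}. For $|u|\ge T^{1+\eta/2}$, repeated integration by parts gives $D(u)\ll_j(T/|u|)^j$ for every $j$, which suffices. For $T^{1-\eta/2}\le|u|\le T^{1+\eta/2}$, Proposition \ref{twist} with $\varphi(t)=\frac u{2\pi}\log t$ and partial integration give
\begin{equation}\label{middle}
D(u)\ll\|f\|_{C^\ell}\,T^{\delta-1-10\eta}.
\end{equation}
This is uniform when $\xi$ and the support of $f$ stay in a compact set.

In the remaining range, define $T_1\le T$ by $T_1^{1-\eta/2}=|u|$ and put $V=T/T_1$. Let $K=\operatorname{supp}f$. By \eqref{core}, there is a $\chi\in C_c^\infty(X)$ that equals $1$ on $(K\cap\E)a(V)h([-1,1])$ for all $V\ge1$. Set
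\[
f_V(x)=\chi(x)\,V^{1-\delta}\int f\big(xh(s)a(1/V)\big)\psi(s)\,ds.
\]
On $\E$ the factor $\chi$ can be omitted.

We claim that $\|f_V\|_{C^\ell}\ll1$ uniformly in $V$. For $g$ near the identity, write $gh(s)=h(s')b$, where $s'=g.s$ and $b$ is lower triangular and smooth in $(g,s')$. At the point $xg$ the integral becomes
\[
\int f\big(xh(s')a(1/V)\cdot a(V)ba(1/V)\big)\,\psi(g^{-1}.s')\,(g^{-1})'(s')\,ds'.
\]
Conjugation by $a(V)$ fixes the diagonal of $b$ and divides its lower entry by $V$. So the $g$-derivatives of the integrand at the identity are bounded. They vanish unless $|s'|\le1$ and $xa(1/V)h(Vs')\in K$. By Lemma \ref{returns}, these $s'$ have measure $O(V^{\delta-1})$, which proves the claim.

The weight $w(t/T)t^{iu-1}$ changes by $O(V|u|/T^2)=O(T^{-1}T_1^{-\eta/2})$ when $t$ moves by at most $V$. Up to an error $O(T^{\delta-1}T_1^{-\eta/2})$ in $D(u)$, we may therefore replace $F(t)$ by
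\[
\int F(t+Vs)\psi(s)\,ds=V^{\delta-1}f_V\big(\xi a(V)h(t/V)\big).
\]
The points $\xi a(V)$ stay in a compact set. After the substitution $t\mapsto Vt$, the bound \eqref{middle} applies to $f_V$, $\xi a(V)$ and $T_1$. Hence
\[
D(u)\ll V^{\delta-1}T_1^{\delta-1-10\eta}+T^{\delta-1}T_1^{-\eta/2}\ll T^{\delta-1}|u|^{-\eta/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{sparse}]
The geodesic of a non-periodic $\xi\in\E$ returns to a compact set at arbitrarily large times, so $r\asymp T$ for arbitrarily large $T$. Take such a $T$ and a smooth $f\ge0$ with $m(f)>0$. Apply the fundamental lemma of the sieve \cite[Chapter 6]{IK} at level $r^\eta$, using Corollary \ref{AP}. For a large absolute constant $s$, the sum of $F(n)$ over the $|n|\le T$ without prime factors below $r^{\eta/s}$ is $\gg\tau(T)/\log T$. These $n$ have at most $2s/\eta$ prime factors. As $m$ has support $\E$, the first claim follows.

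For the second claim, let $T=N^\alpha$, so that $N^{\alpha-1}\le T^{\eta/4}$. Apply the Euler--Maclaurin formula to $F(\pm x^\alpha)$ on a subinterval of $(N,2N]$, and substitute $t=x^\alpha$. The boundary terms are $O(N^{\alpha-1})$. The $k$-th remainder term is $k^{-2}$ times integrals of $F'(\pm t)e(kt^{1/\alpha})$ and $F''(\pm t)e(kt^{1/\alpha})$ against monotone weights of size $O(N^{\alpha-1})$. Use Proposition \ref{twist} for $|k|\le T^\eta$ and Lemma \ref{returns} for the other $k$. The total error is $O(T^{\delta-3\eta/4})$. Summing dyadically, we obtain
\[
\sum_{n^\alpha\le T}\big(F(n^\alpha)+F(-n^\alpha)\big)=\frac1\alpha\int_{1\le|t|\le T}F(t)|t|^{1/\alpha-1}dt+O(T^{\delta-3\eta/4}).
\]
By Theorem \ref{EE} and partial integration, the integral is $(m(f)+o(1))\int_1^Tt^{1/\alpha-1}d\tau(t)$. The last factor is independent of $f$ and is $\gg T^{\delta-\eta/4}$.
\end{proof}

\section{Non-Concentration on Every Orbit}

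\begin{proof}[Proof of Theorem \ref{thmA}]
By approximation from above we may assume that $f$ is smooth. Write $\tau=\tau(T)$ and $\Sigma=\sum_{p\le T}(F(p)+F(-p))$.

Suppose first that $r\ge T^{1/100}$. Put $z=r^{\eta/2}$ and let $\lambda_d$, $d\le z$, be Selberg's sieve weights. They satisfy $\lambda_1=1$, $|\lambda_d|\le1$ and $\sum\lambda_{d_1}\lambda_{d_2}/\operatorname{lcm}(d_1,d_2)\le1/\log z$. Corollary \ref{AP} gives
\[
\Sigma\le\sum_{|n|\le T}F(n)\Big(\sum_{d|n}\lambda_d\Big)^2+O(z)\le\frac{200}\eta\cdot\frac{\tau\,m(f)}{\log T}+O(\tau r^{-8\eta}),
\]
as required.

Suppose now that $r<T^{1/100}$. By \eqref{rdef}, after conjugating $\Gamma$ we may assume that $h(1)\in\Gamma$ and $\xi=\Gamma g$, where the bottom row of $g$ satisfies $c^2T^2+d^2=r$. Take $Q$ as in Lemma \ref{periodic} and $N=\lceil T^{1/20}\rceil$. We claim that each integer $t\in[-T,T]$ is the first of a block $J$ of $qQN$ consecutive integers, with $q\le T^{1/10}$, on which
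\begin{equation}\label{block}
F(n)=\Theta(ln/q)+O(1/r).
\end{equation}
Here $\Theta$, $l$ and $q$ depend on $J$ and are as in Lemma \ref{periodic}, with $B=O(1)$. Note that $|J|\le T^{1/5}$.

Put $v=ct+d$. If $|v|\le T^{-1/4}$, then $\operatorname{Im}(gh(t+s).i)\gg T^{1/2}$ for $|s|\le T^{1/5}$. So $F$ vanishes there, and we take $q=1$ and $\Theta=0$.

Otherwise put $P=v^2\le2r$. Then $gh(t)=h(g.t)\,a(1/P)\,h^-(c/v)$. For $|s|\le T^{1/5}$ the matrix $h(-s)h^-(c/v)h(s)$ is within $O(T^{-1/3})$ of the identity. Hence
\[
F(t+s)=\Theta_0(s/P)+O(T^{-1/3}),\qquad\Theta_0(\theta)=f\big(\Gamma h(g.t+\theta)a(1/P)\big).
\]
The function $\Theta_0$ is $1$-periodic with Lipschitz constant $O(r)$. By Dirichlet's theorem there is a reduced fraction $l/q$ with $q\le T^{1/10}$ and $|1/P-l/q|\le q^{-1}T^{-1/10}$. For $0\le s<qQN$, replacing $s/P$ by $sl/q$ costs $O(rQT^{-1/20})=O(1/r)$. This proves \eqref{block}, with $\Theta$ a translate of $\Theta_0$.

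Starting from the left, cover the integers of $[-T,T]$ by consecutive blocks, leaving at most $T^{1/5}$ integers at the end. Discard also the primes up to $T^{1/5}$, so that the remaining ones are coprime to every $qQ$. On each block use \eqref{block}, then Lemma \ref{periodic}, then \eqref{block} again. A block contains $O(|J|/\log T)$ numbers $\pm p$, so we find
\[
\Sigma\le\frac{C_1}{\log T}\cdot\frac Q{\phi(Q)}\sum_{\substack{|n|\le T\\(n,Q)=1}}F(n)+O\Big(\frac T{r\log T}\Big)
\]
with an absolute constant $C_1$. The error term is $O(\tau r^{-\delta}/\log T)$ by \eqref{shadow}. Since $Q\le r^\eta$, M\"obius inversion and Corollary \ref{AP} show that
\[
\frac Q{\phi(Q)}\sum_{\substack{|n|\le T\\(n,Q)=1}}F(n)=\tau\,m(f)+O(\tau r^{-7\eta}).
\]
As $r\to\infty$, the theorem holds with $C=\max(C_1,200/\eta)$.
\end{proof}

\section{Equidistribution on Almost Every Orbit}

In this section $\Gamma$ is convex cocompact.

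\begin{proof}[Proof of the asymptotic formula in Theorem \ref{thmB}]
It suffices to treat $\lambda\in[\lambda_0,2\lambda_0]$, with a dimension bound independent of $\lambda_0$. Fix $w\in C_c^\infty(0,\infty)$ equal to $1$ on $[\lambda_0,4\lambda_0]$. Let $T$ be a large power of $2$ and put $F_T(t)=F(t)w(t/T)$. For an interval $I\subset(T,2T]$ we have to bound
\[
E_I(\lambda)=\int F_T(\lambda t)\,d\sigma_I(t).
\]
Let $Z=T^{1/10}$ and split $E_I=E_I^\flat+E_I^\sharp$, where $E_I^\flat(\lambda)=\int E_I(\lambda e^{s/Z})\psi(s)\,ds$.

The smooth part is small for every $\lambda$. Indeed,
\[
E_I^\flat(\lambda)=\int F_T(v)\left(Z\int\psi\Big(Z\log\frac v{\lambda t}\Big)d\sigma_I(t)\right)\frac{dv}v.
\]
The inner integrand has bounded variation and is supported in an interval of length $O(T^{9/10})$. So the bracket is $O(T(\log T)^{-A})$ by Lemma \ref{dirichlet}. Lemma \ref{returns} then gives $E_I^\flat(\lambda)\ll T^\delta(\log T)^{-A}$.

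The other part is small on average. Its Mellin transform is
\[
\int_0^\infty E_I^\sharp(\lambda)\lambda^{iu}\frac{d\lambda}\lambda=D(u)\,\hat\sigma_I(u)\Big(1-\int\psi(s)e^{-ius/Z}ds\Big),
\]
and the last factor is $O(\min(1,|u|/Z))$. Plancherel's theorem and Lemmas \ref{mellin} and \ref{dirichlet} give
\begin{equation}\label{variance}
\int_0^\infty|E_I^\sharp(\lambda)|^2\frac{d\lambda}\lambda\ll T^{2\delta-2}Z^{-\eta}\cdot T^2\log T=T^{2\delta-10\eps}\log T,
\end{equation}
where $\eps=\eta/100$.

By Lemma \ref{returns}, the derivative of $E_I^\sharp$ is $O(T^{1+\delta}\log T)$. Cut $[\lambda_0,2\lambda_0]$ into cells of length $\asymp T^{-1-2\eps}$. If $|E_I^\sharp|$ exceeds $T^{\delta-\eps}$ at a point of a cell, it exceeds half that value on the whole cell. By \eqref{variance}, this happens for $O(T^{1-6\eps}\log T)$ cells. Let $\mathcal B_T$ be the union of these cells over the intervals
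\[
I=(T,T+kT^{1-\eps}],\qquad1\le k\le T^\eps.
\]
It consists of $O(T^{1-4\eps})$ intervals of length at most $1/T$. So the set of $\lambda$ lying in infinitely many $\mathcal B_T$ has Hausdorff dimension at most $1-4\eps$.

For any other $\lambda$, we have $E_I(\lambda)\ll T^\delta(\log T)^{-A}$ for all large dyadic $T$ and all the intervals $I$ above. An interval of length at most $T^{1-\eps}$ contributes $O(T^{\delta(1-\eps)}\log T)$ by Lemma \ref{returns}. So the same bound holds for every $I=(T,T']$ with $T'\le2T$. Summing over dyadic ranges gives the formula.
\end{proof}

To pass to ratios, we must know that the main term exceeds the error. Fix a non-negative $f_0\in C_c^\infty(X)$ with $m(f_0)>0$.

\begin{lemma}\label{onesided}
For $\nu_i$-almost every $b\in\Lambda$ and every $\xi=\Gamma g$ with $g.\infty=b$, we have $\int_0^Tf_0(\xi h(t))\,dt\gg T^\delta(\log T)^{-2}$ for large $T$.
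\end{lemma}

\begin{proof}
We may restrict $g$ to a compact set and $T$ to powers of $2$. Put $U=T(\log T)^{-2/\delta}$. Suppose that $g.t\in\Lambda$ for some $t\in[U,T/2]$. Then $\xi h(t)$ lies over the convex core, which is compact. By Theorem \ref{EE} and \eqref{shadow}, the integral over $[t-U,t+U]$ is $\gg U^\delta$, as required.

Otherwise the arc $g.[U,T/2]$ lies in a gap. This gap has length $\gg1/U$ on the circle $\partial\mathbb H$, and $b$ is within $O(1/T)$ of one of its endpoints. The initial points of such gaps are points of $\Lambda$ at mutual distance $\gg1/U$, so there are $O(U^\delta)$ of them. Hence $b$ lies in a set of measure $O(U^\delta T^{-\delta})=O((\log T)^{-2})$. This is summable over dyadic $T$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmB}]
Let $\xi=\Gamma g$, where $g.\infty$ is as in Lemma \ref{onesided} and is not one of the countably many endpoints of gaps. Choose a countable family in $C_c^\infty(X)$ that contains $f_0$ and has the following property: for every $f\in C_c(X)$ it contains a $\chi$ and, for each $\eps>0$, an $f'$ with $|f-f'|\le\eps\chi$. For almost every $\lambda$, the asymptotic formula holds with $A=3$ for all members of this family. Lemma \ref{onesided} and \eqref{forward} then give
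\[
\frac{\sum_{p\le T}f(\xi h(\lambda p))\log p}{\sum_{p\le T}f_0(\xi h(\lambda p))\log p}\to\frac{m(f)}{m(f_0)},
\]
first for the family and then for all $f\in C_c(X)$. The denominator is $\gg T^\delta(\log T)^{-2}$, so partial summation removes the weights $\log p$.

Now $\xi a(\lambda)h(p)=\xi h(\lambda p)a(\lambda)$. By \eqref{scaling}, $\xi a(\lambda)$ therefore equidistributes along the primes for almost every $\lambda$. The disintegration of $m$ and Fubini's theorem finish the proof.
\end{proof}

\section{Concentration on a Generic Orbit}

For an open set $O$ meeting $\E$, a compact set $K\supset O$ and $k\in\mathbb N$, let $\mathcal U(O,K,k)$ be the set of $\xi\in\E$ such that, for some $T$,
\begin{equation}\label{burst}
\#\{p\le T:\xi h(p)\in O\}>k\big(1+\#\{p\le T:\xi h(p)\in K\setminus O\}\big).
\end{equation}
This set is open in $\E$, because $O$ is open and $K\setminus O$ is closed.

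\begin{prop}\label{dense}
Each set $\mathcal U(O,K,k)$ is dense in $\E$.
\end{prop}

\begin{proof}
Every gap is stabilized by a hyperbolic element of $\Gamma$. After a conjugation, $(0,\infty)$ is a gap and $a(R)\in\Gamma$ for some $R>1$. Fix $t_0>0$ with $-t_0\in\Lambda$.

The imaginary axis bounds the convex hull of $\Lambda$. A point $z$ with $\operatorname{Re}z>0$ has distance $\operatorname{arsinh}(\operatorname{Re}z/\operatorname{Im}z)$ from this hull. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put
\[
\Delta(g)=\frac{\operatorname{Re}(g.i)}{\operatorname{Im}(g.i)}=ac+bd.
\]
Then $\Delta(a(y)g)=\Delta(g)$, and there is a $B\in\mathbb N$ such that
\begin{equation}\label{funnel}
\Delta(g)\ge B/2\quad\Longrightarrow\quad\Gamma g\notin K.
\end{equation}

Let $\mathcal V$ be a non-empty open subset of $\E$. The orbit $\Gamma h(\R)$ is based at the hyperbolic fixed point $\infty$, so it is non-periodic and dense in $\E$. Choose $t_1$ with $\Gamma h(t_1)\in\mathcal V$. Our orbit will leave along this horocycle and return along the horocycle of
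\[
x=\Gamma a(t_0^2)\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The horocycle of $x$ is based at $0$, so it is also non-periodic and lies in $\E$. By Corollary \ref{AP} with $d=1$, we have $xh(s)\in O$ for infinitely many integers $s$. Along this orbit $\Delta=-s$, so by \eqref{funnel} the set
\[
\mathcal S=\{s\in\mathbb N:xh(s)\in O\}
\]
is infinite.

Apply Lemma \ref{cluster} to $\mathcal S$, $B$ and some $M>k(1+B+|t_1|)$. It gives an $H$ and integers $n_j$ with $n_j/(t_0R^j)\to1$, such that $[n_j-B,n_j+H]$ contains at least $M$ primes, all of them in $n_j+\mathcal S$. Define
\[
L_j=n_j+t_1,\qquad y_j=t_0R^j/L_j,\qquad\xi_j=\Gamma a(y_j)\,h^-(-1/L_j)\,h(t_1).
\]
The horocycle of $\xi_j$ is based at $-y_jL_j=-t_0R^j\in\Lambda$, so $\xi_j\in\E$. Since $y_j\to1$, we have $\xi_j\in\mathcal V$ for large $j$.

We now follow the orbit of $\xi_j$ up to time $n_j+H$. For $B\le t\le L_j-B$ and large $j$,
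\[
\Delta\big(h^-(-1/L_j)h(t)\big)=t\Big(1-\frac t{L_j}\Big)-\frac1{L_j}\ge\frac B2.
\]
By \eqref{funnel}, $\xi_jh(p)\notin K$ whenever $B+|t_1|\le p\le n_j-B$. To describe the return, note that
\[
h^-(-1/L)\,h(L)=a(L^2)\begin{pmatrix}1/L&1\\-1&0\end{pmatrix}
\qquad\text{and}\qquad y_jL_j^2=R^{2j}t_0^2/y_j.
\]
As $a(R^{2j})\in\Gamma$, this gives
\[
\xi_jh(n_j+s)=\Gamma a(t_0^2/y_j)\begin{pmatrix}1/L_j&1\\-1&0\end{pmatrix}h(s)\longrightarrow xh(s)
\]
for each fixed $s$. So for large $j$, every prime $p\in[n_j-B,n_j+H]$ has $\xi_jh(p)\in O$.

Up to time $T=n_j+H$, at least $M$ primes thus land in $O$, and at most $B+|t_1|$ land in $K\setminus O$. Hence $\xi_j\in\mathcal V\cap\mathcal U(O,K,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $O$ run over the members meeting $\E$ of a countable base of relatively compact open sets. Let $K\supset O$ run over a compact exhaustion of $X$, and let $k\in\mathbb N$. By Proposition \ref{dense}, the intersection of all the sets $\mathcal U(O,K,k)$ is residual in $\E$. Remove the points whose horocycle is based at a parabolic fixed point or at an endpoint of a gap. There are only countably many such boundary points and $\Lambda$ is perfect, so the removed set is meagre. Every remaining point $\xi$ equidistributes forwards by \eqref{forward}.

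Given $z\in\E$, choose sets $O_i$ shrinking to $z$ and sets $K_i\supset O_i$ exhausting $X$. Let $T_i$ satisfy \eqref{burst} for $(O_i,K_i,i)$, and let $N_i$ be the left-hand side of \eqref{burst}. Then $N_i>i$, so $T_i\to\infty$. Fewer than $N_i/i$ primes up to $T_i$ land in $K_i\setminus O_i$. Therefore
\[
\frac1{N_i}\sum_{p\le T_i}f(\xi h(p))\to f(z)
\]
for every $f\in C_c(X)$, and the theorem follows by taking ratios.
\end{proof}

\end{document}
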